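\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\newtheorem{notation}[defn]{Notation}
\theoremstyle{remark}\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tl}{\triangleleft}
\newcommand{\dd}{\mathsf d}
\newcommand{\J}{\mathcal J}

\begin{document}

\title{Strata of $k$-differentials and the factorial double ramification cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
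\maketitle

\begin{abstract}
Blot and Rossi showed that Hodge integrals over strata of meromorphic differentials, with psi-classes at a simple pole, are obtained from the top degree part of double ramification integrals by turning powers into falling factorials. We prove an identity in the Chow ring of the moduli space of stable curves that has this theorem as a special case. It holds for every twist $k\geq1$ and for arbitrary orders at all markings, and it equates a factorial version of the untwisted double ramification cycle with a gauge transform of the $k$-twisted one. For $k=1$ the gauge transformation is obtained by interpolating the classes of holomorphic strata. We deduce explicit formulas for double Hodge integrals with one psi-class at a point of any order, over twisted double ramification cycles, strata of $k$-differentials and holomorphic strata.
\end{abstract}

\tableofcontents

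\section{Introduction}

\subsection{Overview}

The double ramification (DR) cycle $\DR_g(a_0,\dots,a_n)$ extends to stable curves the condition that $\sum a_ix_i$ is a principal divisor. Asking instead that $\sum m_ix_i$ be the divisor of a $k$-differential leads to two other classes: the closure $\Hb^k_g(m)$ of a stratum, and the twisted cycle $\DR^k_g(m)$. For $k=1$, Blot and Rossi \cite{BR} built quantum integrable hierarchies from these classes, on the model of \cite{BuR1}, and discovered a link with the untwisted cycle. Their main theorem says that
\begin{equation}\label{eq:BR}
\int_{\Hb^1_g(-1,m_1,\dots,m_n,2g-1-\sum m_i)}\psi_0^d\lambda_l
\end{equation}
is obtained from the degree $2g$ part of $\int_{\DR_g(0,a_1,\dots,a_n,-\sum a_i)}\psi_0^d\lambda_l$ by replacing each power $a_i^{s}$ with $m_i(m_i-1)\cdots(m_i-s+1)$. Blot, Rossi and Sauvaget \cite{BRS} extended this to products of two Hodge classes.

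Two other works are close to ours. In the absence of Hodge classes, Costantini, Sauvaget and Schmitt \cite{CSS} computed the integral of a power of $\psi_0$ for all $k$ and all orders, generalizing \cite{BSSZ}. At the level of cycles, Bae, Molcho and Pixton \cite{BMP} related $\DR^k_g(m)$ to its top degree part in $k$ and $m$ jointly, which is still a twisted object.

The theorems of \cite{BR,BRS} are restricted in three ways: they concern particular intersection numbers, the twist is $k=1$, and the distinguished point is a simple pole. We remove all three restrictions. From the top degree coefficients of the untwisted DR cycle we define a \emph{factorial DR cycle} $F_g(m)$. Theorem~\ref{thm:main} states that, for all $k\geq1$ and all orders,
\[
F=e^{\ad A}\,\DR^k+\frac{e^{\ad A}-1}{\ad A}\big((m_0+k)\psi_0A\big)
\]
in $\CH^g(\Mb_{g,n+1})$. Here the bracket glues two curves, and $A$ is a unique family of polynomial classes of codimension $g-1$, given by an explicit recursion. For $k=1$, Theorem~\ref{thm:strata} writes the right-hand side in terms of strata alone. Theorem~\ref{thm:hodge} then extends the formula for \eqref{eq:BR} to every $k$ and every order $m_0$, and to holomorphic strata.

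The proofs in \cite{BR,BRS} use the rigidity of commuting Hamiltonians. Ours is different. We show that the twisted DR cycle is invariant under a deformed translation operator, that the deformation can be conjugated away, and that translation invariance forces the factorial form.

One family of strata is left out. If $k\geq2$ and all orders are nonnegative multiples of $k$, the stratum has mixed dimension. Our results then apply to the twisted DR cycle and to the components made of $k$-th powers of abelian differentials, but we give no formula for the other components.

\subsection{Plan of the paper}

Section~\ref{sec:lie} sets up the Lie algebra in which the identities are written. Section~\ref{sec:geom} recalls the known properties of DR cycles and strata that we use. Section~\ref{sec:main} states the results in the Chow ring, and Section~\ref{sec:hodge} applies them to Hodge integrals. The three theorems are proved in Sections~\ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3}.

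\section{A Lie algebra of cycle classes}\label{sec:lie}

\begin{notation}
We fix an integer $k\geq1$. Chow groups have rational coefficients, and $I$ denotes a nonempty finite set of markings. For $m\in\Z^I$ we write $|m|=\sum m_i$, and $m_J$ for the restriction to $J\subset I$. The $e_i$ are the standard basis vectors. Falling factorials have step $k$:
\[
b^{\underline t}=b(b-k)\cdots(b-(t-1)k),\qquad m^{\underline s}=\prod_i m_i^{\underline{s_i}}.
\]
The map $\gl$ glues the last two markings of a curve.
\end{notation}

\subsection{Families and their bracket}

\begin{defn}
A \emph{family} $X$ of \emph{charge} $q$ is a collection of classes
\[
X_g(m)\in\CH^*(\Mb_{g,I}),\qquad 2g-2+|I|>0,\quad m\in\Z^I,\quad |m|=k(2g-2)+q,
\]
compatible with bijections of the sets $I$. We put $X_g(m)=0$ for other $m$. A \emph{pointed family} is defined in the same way, with $0\in I$ and bijections fixing $0$. Every family $X$ gives a pointed family $X^\bullet$ with the same classes.

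A family, pointed or not, is \emph{polynomial of degree $2g+\alpha$} if each $X_g$ agrees on its hyperplane with a polynomial of degree at most $2g+\alpha$. In particular $X_g=0$ when $2g+\alpha<0$.
\end{defn}

For a pointed polynomial family and $I=\{0,\dots,n\}$, we eliminate $m_0$ and use $m_1,\dots,m_n$ as variables.

Given two families, define
\begin{equation}\label{eq:glue}
(X\tl Y)_g(m)=\sum\frac{c_1\cdots c_p}{p!}\,\zeta_*\Big(X_{g_1}(m_{I_1},-c_1-k,\dots,-c_p-k)\times Y_{g_2}(m_{I_2},c_1-k,\dots,c_p-k)\Big).
\end{equation}
The sum runs over $I=I_1\sqcup I_2$, $p\geq1$, $g_1+g_2+p-1=g$ and $c\in\Z_{>0}^p$, and $\zeta$ glues the last $p$ markings of the two curves. The sum is finite, and charges add. If one of the two families is pointed, the marking $0$ is required to lie on that factor and the result is pointed. We set
\[
[X,Y]=X\tl Y-Y\tl X.
\]
This is the commutator of the star product of \cite{BuR1,BR}, taken before integration over the moduli space.

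\subsection{The operators $L$ and $\Psi$}

Let $T$ be the ``unstable family'' of charge $k$ whose only term is $T_0(m_1,m_2)=1$ for $m_1+m_2=-k$. We allow it in \eqref{eq:glue}, treating $\Mb_{0,2}$ as a point and contracting the unstable component after gluing. The terms with $p=1$ and $p=2$ give
\begin{equation}\label{eq:T}
[T,X]_g(m)=\sum_i m_iX_g(m-ke_i)-\frac12\sum_{\substack{c,c'>0\\c+c'=k}}cc'\,\gl_*X_{g-1}(m,-c-k,-c'-k),
\end{equation}
where $i=0$ is omitted if $X$ is pointed. For a family $X$ and a pointed family $Y$, we define
\[
LX=[T,X],\qquad (LY)_g(m)=[T,Y]_g(m)+(m_0+k)Y_g(m-ke_0),\qquad \Psi X=(m_0+k)\psi_0X^\bullet.
\]

Let $\mathfrak g$ be the direct sum of $\Q L$ and the spaces of families of all charges. Let $\mathfrak m$ be the direct sum of $\Q\Psi$ and the spaces of pointed families.

\begin{lem}\label{lem:lie}
With $[L,X]=LX$, $[L,Y]=LY$, $[X,\Psi]=-\Psi X$ and $[L,\Psi]=0$, the space $\mathfrak g$ is a Lie algebra and $\mathfrak m$ is a $\mathfrak g$-module.
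\end{lem}

\begin{proof}
Take three families $X,Y,Z$, at most one pointed and at most one equal to $T$. Both $(X\tl Y)\tl Z$ and $X\tl(Y\tl Z)$ are sums over graphs with three vertices. A graph with $p_{XY},p_{XZ},p_{YZ}$ edges between the three pairs has weight $\prod c_e/(p_{XY}!\,p_{XZ}!\,p_{YZ}!)$ in each sum in which it occurs. The difference of the two sums therefore consists of the connected graphs with $p_{YZ}=0$, minus the connected graphs with $p_{XY}=0$. The first part is symmetric in $Y,Z$ and the second in $X,Y$. So the alternating sum of the associators vanishes, which is the Jacobi identity.

The extra term in $LY$ only changes the order at the marking $0$, which is never glued. Hence it commutes with brackets with unpointed families. Since $\psi_0$ pulls back to $\psi_0$ under the gluing of stable curves, $\Psi[X,X']=[\Psi X,X']+[X,\Psi X']$. Finally $L\Psi X=\Psi LX$: on both sides the term that shifts $m_0$ is $(m_0+k)m_0\psi_0X(m-ke_0)$, and the other terms visibly agree.
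\end{proof}

If $A$ has charge $0$ and $A_0=0$, then $\ad A$ raises the genus. So $e^{\ad A}$ is defined and preserves brackets, and the Baker--Campbell--Hausdorff series of two such families is finite in each genus. We will use
\begin{gather}
e^{\ad A}(Y-\Psi)=e^{\ad A}Y+\frac{e^{\ad A}-1}{\ad A}\Psi A-\Psi,\label{eq:gauge}\\
e^{\ad A}(L+X)=L\quad\Longleftrightarrow\quad LA=\frac{\ad A}{1-e^{-\ad A}}X.\label{eq:normal}
\end{gather}

\subsection{Polynomial families}

The next lemma is a version for classes of the Ehrhart computations in \cite{BuR1} and \cite[Section 2]{BR}.

\begin{lem}\label{lem:poly}
If $X$ and $Y$ are polynomial of degrees $2g+\alpha$ and $2g+\alpha'$, then $[X,Y]$ is polynomial of degree $2g+\alpha+\alpha'+1$.
\end{lem}

\begin{proof}
Fix $p$, the data $(g_1,I_1)$ of the vertex carrying $X$, and the data $(g_2,I_2)$ of the vertex carrying $Y$. Let $P(c)$ be the pushforward class in \eqref{eq:glue}, extended polynomially in $m$ and $c$. The corresponding part of $p!\,[X,Y]$ is
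\[
\sum_{c\in\Z^p_{>0},\,|c|=K}c_1\cdots c_p\,P(c)-\sum_{c\in\Z^p_{>0},\,|c|=-K}c_1\cdots c_p\,P(-c),
\]
where $K$ is an affine function of $m$.

Suppose $P=\prod c_j^{r_j}$, and put $f(z)=\prod_j\sum_{c>0}c^{r_j+1}z^c$. This is a rational function whose only pole is at $z=1$, of order $|r|+2p$. The two sums are the coefficients of $z^K$ in the expansions of $f$ at $0$ and at $\infty$. Their difference is $-\operatorname{Res}_{z=1}f(z)z^{-K-1}dz$, a polynomial in $K$ of degree at most $|r|+2p-1$.

The total degree is thus at most $(2g_1+\alpha)+(2g_2+\alpha')+2p-1=2g+\alpha+\alpha'+1$.
\end{proof}

Write $\partial P(m)=\sum_i m_iP(m-ke_i)$. Since $b\,(b-k)^{\underline t}=(b-kt)\,b^{\underline t}$, we have
\begin{equation}\label{eq:eigen}
\partial\, m^{\underline s}=(|m|-k|s|)\,m^{\underline s}.
\end{equation}

\begin{lem}\label{lem:bij}
For $g\geq1$, the operator $\partial$ is a bijection from the polynomials of degree at most $2g-2$ on $\{|m|=k(2g-2)\}$ to those on $\{|m|=k(2g-1)\}$.
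\end{lem}

\begin{proof}
Fix $i\in I$. The $m^{\underline s}$ with $s_i=0$ and $|s|\leq2g-2$ form a basis of both spaces. By \eqref{eq:eigen}, $\partial$ is diagonal with entries $k(2g-1-|s|)\neq0$.
\end{proof}

\section{Twisted DR cycles and strata of differentials}\label{sec:geom}

\subsection{Twisted DR cycles}

For $|m|=k(2g-2)$, let $\DR^k_g(m)=2^{-g}\mathrm P^{g,k}_g\big((m_i+k)_i\big)\in\CH^g(\Mb_{g,I})$ be the twisted DR cycle \cite{JPPZ}. For $k=0$ this is the untwisted cycle $\DR_g$. In genus $0$ it equals $1$. For our fixed $k$, these classes form a family $D$ of charge $0$.

Let $\pi$ forget the last marking, and let $\sigma_i$ be its $i$-th section. We use the following known facts. The first three hold for $k=0$ as well.

\begin{itemize}
\item[(P1)] $\DR^k_g(m)$ is a polynomial in $(k,m)$ of total degree at most $2g$ \cite{Pix,Sp1}. Its restriction to curves of compact type is homogeneous of degree $2g$, by Pixton's formula.
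\item[(P2)] $\DR^k_g(m,0)=\pi^*\DR^k_g(m)$ and $\sigma_i^*\DR^k_g(m,b)=\DR^k_g(m+be_i)$. These are standard consequences of Pixton's formula.
\item[(P3)] The polynomial $\pi_*\DR^k_g(m,b)$ is divisible by $b^2$ \cite[Theorem 7.1(a)]{BMP}.
\item[(P4)] For distinct markings $i,j$, the splitting formula \cite[Proposition 3.1]{CSS} (see also \cite{Sp2}) reads
\[
\big((m_i+k)\psi_i-(m_j+k)\psi_j\big)D_g(m)=(D\tl D)^{i|j}_g(m)-(D\tl D)^{j|i}_g(m),
\]
where the superscript $i|j$ selects the terms of \eqref{eq:glue} with $i\in I_1$ and $j\in I_2$.
\end{itemize}

Define a family $B$ of charge $k$ by
\[
B_g(m)=\pi_*\DR^k_g(m,-k)\in\CH^{g-1}(\Mb_{g,I}).
\]
By (P1) and (P3), it is polynomial of degree $2g-2$.

\subsection{Strata of differentials}

Let $\Hb^k_g(m)$ be the closure of the locus of smooth curves with $\omega^{\otimes k}\cong\mathcal O(\sum m_ix_i)$. Call $m$ \emph{$k$-holomorphic} if all $m_i$ lie in $k\Z_{\geq0}$; for $k=1$ we just say holomorphic. If $m$ is not $k$-holomorphic, $\Hb^k_g(m)$ has pure codimension $g$. Holomorphic strata with $k=1$ have codimension $g-1$ \cite{FP,Sch}.

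Define two families of charge $0$:
\[
H_g(m)=\begin{cases}0&m\ k\text{-holomorphic},\\ [\Hb^k_g(m)]&\text{otherwise},\end{cases}
\qquad
S_g(m)=\begin{cases}\frac1k[\Hb^1_g(m/k)]&m\ k\text{-holomorphic},\\0&\text{otherwise}.\end{cases}
\]
The star graph formula, conjectured in \cite{FP,Sch} and proved in \cite{HS,BHPSS}, concerns $m$ which is not $k$-holomorphic. It writes $D_g(m)$ as the sum over simple star graphs with $H$ at the central vertex and $S$ at the outlying vertices, weighted by the product of the twists divided by the number of automorphisms. Since $S$ has no negative orders, $S\tl X=0$ for all $X$, and the formula becomes
\begin{equation}\label{eq:star}
D_g(m)=(e^{-\ad S}H)_g(m).
\end{equation}
The marking $0$ lies either on the central vertex or on an outlying one, so $(e^{-\ad S}H)^\bullet=e^{-\ad S}(H^\bullet+H\tl S^\bullet)$. Moreover $X\tl S$ only involves values of $X$ with a negative order. We can therefore invert:
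\begin{equation}\label{eq:starinv}
(e^{\ad S}D^\bullet)_g(m)=(H^\bullet+H\tl S^\bullet)_g(m)\qquad\text{if $m$ is not $k$-holomorphic.}
\end{equation}

\section{Main results}\label{sec:main}

\subsection{The factorial DR cycle}

For $s\in\Z_{\geq0}^n$ with $|s|=2g$, let
\[
C_{g,s}=[a_1^{s_1}\cdots a_n^{s_n}]\ \DR_g\Big(-\sum a_i,a_1,\dots,a_n\Big)\in\CH^g(\Mb_{g,n+1})
\]
be a top degree coefficient of the untwisted DR cycle. For $t,t'\geq0$, put
\[
\beta_{t,t'}=\frac1{k(t+t'+2)}\sum_{\substack{c,c'>0\\c+c'=k}}cc'\,(-c-k)^{\underline t}\,(-c'-k)^{\underline{t'}}.
\]

\begin{defn}
The \emph{factorial DR cycle} is the pointed family of charge $0$
\begin{equation}\label{eq:F}
F_g(m)=\sum_{h\geq0}\frac1{2^hh!}\sum_{s,t,t'}\Big(\prod_{j=1}^h\beta_{t_j,t'_j}\Big)\,\gl^h_*C_{g-h,(s,t,t')}\ m_1^{\underline{s_1}}\cdots m_n^{\underline{s_n}}.
\end{equation}
Here $t,t'\in\Z^h_{\geq0}$ and $|s|+|t|+|t'|=2g-2h$, and $\gl^h$ glues the marking of $t_j$ to that of $t'_j$ for every $j$.
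\end{defn}

For $k=1$ all $\beta_{t,t'}$ vanish, and $F_g(m)=\sum_{|s|=2g}C_{g,s}\,m^{\underline s}$ is a homogeneous factorial polynomial. Loop corrections of a similar shape occur in the correspondence of \cite{BMP} mentioned in the introduction.

\subsection{Main theorem}

\begin{thm}[Main theorem]\label{thm:main}
Let $k\geq1$. There is a unique polynomial family $A$ of charge $0$ and degree $2g-2$ such that
\begin{equation}\label{eq:main}
F=e^{\ad A}D^\bullet+\frac{e^{\ad A}-1}{\ad A}\Psi A
\end{equation}
holds in $\CH^*(\Mb_{g,n+1})$ for all $g,n$ with $2g-1+n>0$ and all integers $m_0,\dots,m_n$ with sum $k(2g-2)$. The class $A_g(m)$ has codimension $g-1$. It is computed by induction on $g$ from
\begin{equation}\label{eq:rec}
LA=\frac{\ad A}{1-e^{-\ad A}}B=B+\tfrac12[A,B]+\cdots.
\end{equation}
\end{thm}

The proof is in Section~\ref{sec:pf1}.

\begin{example}
In genus one, $B_1=k^2$ and $A_1=k$. On $\Mb_{1,2}$, write $\psi=\psi_0=\psi_1=\lambda_1+\delta$, where $\delta$ is the divisor of reducible curves, and take orders $(-m,m)$. Then $\beta_{0,0}=(k^2-1)/12$ and $\gl_*1=24\lambda_1$. The identity $F_1=D_1+\Psi A_1+[A_1,D^\bullet_0]$ reads
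\[
m(m-k)\psi+(k^2-1)\lambda_1=(m^2\psi-\lambda_1)+k(k-m)\psi-k^2\delta.
\]
So the correction terms in \eqref{eq:main} cannot be dropped, even for $k=1$ and $m_0=-1$.
\end{example}

\subsection{Relation with holomorphic strata}

Let $k=1$. Let $\widehat H$ be the pointed family that equals $H^\bullet+H\tl S^\bullet$ when some order is negative, and $0$ otherwise. Note that $\widehat H_g(m)=[\Hb^1_g(m)]$ whenever $m_0<0$.

\begin{thm}\label{thm:strata}
Let $k=1$ and $Z=\log(e^Ae^{-S})=A-S-\frac12[A,S]+\cdots$. Then $Z_g(m)=0$ for all holomorphic $m$, and this condition determines $A$ among polynomial families of charge $0$ and degree $2g-2$. Moreover, for all orders,
\begin{equation}\label{eq:mainstrata}
F=e^{\ad Z}\widehat H+\frac{e^{\ad Z}-1}{\ad Z}\Psi Z.
\end{equation}
In particular $F=e^{\ad Z}H^\bullet$ when $m_0=-1$.
\end{thm}

The proof is in Section~\ref{sec:pf2}. Concretely, for holomorphic $s$, the class $A_g(s)$ is $[\Hb^1_g(s)]$ plus terms glued from lower genus, and
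\begin{equation}\label{eq:interp}
A_g(m)=\sum_{s\geq0,\ |s|=2g-2}A_g(s)\prod_i\binom{m_i}{s_i}.
\end{equation}
Thus the right-hand side of \eqref{eq:mainstrata} involves only strata and $\psi_0$. Since $F_g(-2,s)=s_1!\cdots s_n!\,C_{g,s}$ for $s\geq0$ with $|s|=2g$, this expresses each top degree coefficient of the untwisted DR cycle through strata of differentials.

\section{Applications of the main theorem: Hodge integrals}\label{sec:hodge}

Let $\Lambda(\mu)=\sum_j\mu^j\lambda_j$ and $\gamma=\Lambda(\mu)\Lambda(\nu)$. For $d\geq0$, set
\[
G_d=\sum_{2g-1+n>0}\frac{\hbar^g}{n!}\sum_{|s|=2g}\Big(\int_{\Mb_{g,n+1}}C_{g,s}\,\psi_0^d\,\gamma\Big)u_{s_1}\cdots u_{s_n}.
\]
Up to normalization, this is the top degree part of a density of the quantum DR hierarchy of the Hodge CohFT, as in \cite{BRS}. Introduce the operators
\[
\dd_b=\sum_{t\geq0}b^{\underline t}\frac{\partial}{\partial u_t},\qquad
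\dd'=\frac{d\,\dd_b}{db}\Big|_{b=0}=\sum_{t\geq1}(-k)^{t-1}(t-1)!\frac{\partial}{\partial u_t}.
\]
For a sequence $y=(y_h)_{h\geq1}$, define
\begin{multline*}
\J_{g,d}(m;y)=\sum_{r\geq0}\frac{(m_0+k)^r}{r!}\,[\hbar^g]\exp\Big(\frac\hbar2\sum_{t,t'}\beta_{t,t'}\frac{\partial^2}{\partial u_t\partial u_{t'}}+\sum_{h\geq1}\hbar^hy_h\,\dd_{-2hk}\Big)\\
(\dd')^r\,\dd_{m_1}\cdots\dd_{m_n}G_{d+r}\Big|_{u=0}.
\end{multline*}
Only $r\leq2g$ contributes. We also need the constants $w_h=(2h-1)\int_{\Hb^1_h(2h-2)}\gamma$ of \cite{BRS}.

\begin{thm}\label{thm:hodge}
Let $k\geq1$, $d\geq0$ and $2g-1+n>0$, and let $m_0,\dots,m_n$ be integers with sum $k(2g-2)$.
\begin{enumerate}
\item[(a)] With $y_h=k^{2h}w_h$, we have
\[
\int_{\DR^k_g(m)}\psi_0^d\gamma=\J_{g,d}(m;y).
\]
\item[(b)] If $m$ is not $k$-holomorphic, then with $y_h=(k^{2h}-1)w_h$ we have
\[
\int_{\Hb^k_g(m)}\psi_0^d\gamma=\J_{g,d}(m;y)-\int(H\tl S^\bullet)_g(m)\,\psi_0^d\gamma.
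\]
The last term vanishes if $m_0\notin k\Z_{\geq0}$, and also if at least three orders lie outside $k\Z_{\geq0}$.
\item[(c)] If $k=1$ and $m$ is holomorphic, then
\[
\int_{\Hb^1_g(m)}\psi_0^{d+1}\gamma=-\frac{\J_{g,d}(m;0)}{m_0+1}.
\]
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:pf3}. For strata with $k=1$, both $\beta$ and $y$ vanish, and the formula is simply
\begin{equation}\label{eq:k1}
\J_{g,d}(m;0)=\sum_{r\geq0}\frac{(m_0+1)^r}{r!}\sum_{\substack{s\in\Z^n_{\geq0},\ t\in\Z^r_{>0}\\|s|+|t|=2g}}\Big(\int C_{g,(s,t)}\psi_0^{d+r}\gamma\Big)\prod_{i=1}^nm_i^{\underline{s_i}}\prod_{j=1}^r(-1)^{t_j-1}(t_j-1)!.
\end{equation}

\begin{rem}
For $m_0=-1$ only $r=0$ survives in \eqref{eq:k1}, and we recover the main theorems of \cite{BR,BRS}. To match \eqref{eq:BR}, take $m=(m_1,\dots,m_n)$ and one more marking of order $2g-1-|m|$. When $|s|+s'=2g$, Vandermonde's identity gives
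\[
m^{\underline s}\,(2g-1-|m|)^{\underline{s'}}=(-1)^{s'}m^{\underline s}\,(|m|-|s|)^{\underline{s'}}=(-1)^{s'}\sum_{|t|=s'}\binom{s'}{t}m^{\underline{s+t}}.
\]
This is the factorial version of $a^s(-\sum a_i)^{s'}$.
\end{rem}

\begin{rem}
Every quantity in Theorem~\ref{thm:hodge} is determined by the untwisted series $G_d$.

For $w_h$, apply (a) with $k=1$, $g=h$, $d=0$ and $m=(2h-2,0)$. The left-hand side vanishes by (P2). The right-hand side is $w_h$ plus an expression in $w_1,\dots,w_{h-1}$ and the coefficients of the $G_d$.

The last term of (b) is a finite sum of products of two integrals. The first is over a stratum with a pole, and is given by (b) with that pole as the distinguished point. The second is over a holomorphic stratum. It is given by (c) if $d\geq1$, and by the $w_h$ if $d=0$.
\end{rem}

\begin{example}
We give two checks in genus $2$ with $n=0$.

For $\gamma=1$ and $d=2$, part (a) and the untwisted integrals of \cite{BSSZ} give $\frac{k^4}{1440}-\frac{k^2}{288}+\frac7{5760}$. This agrees with \cite[Theorem 1.1]{CSS}.

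The KdV densities of \cite{BuR2} give $\int C_{2,(4)}\psi_0\lambda_2=\frac1{1152}$ and $\int C_{2,(2,2)}\psi_0^2\lambda_2=\frac7{2880}$, and the terms of \eqref{eq:k1} with some $t_j=1$ vanish. So (c) yields
\[
\int_{\Hb^1_2(2)}\psi_0\lambda_2=-\frac13\Big(3\cdot\frac{-6}{1152}+\frac92\cdot\frac7{2880}\Big)=\frac1{640}.
\]
This agrees with the class $3\psi_0-\lambda_1-\delta_1$ of the Weierstrass divisor.
\end{example}

\section{Proof of the main theorem}\label{sec:pf1}

\subsection{Strategy of the proof}

We prove three statements.
\begin{enumerate}
\item We have $[L+B,D^\bullet-\Psi]=0$.
\item Equation \eqref{eq:rec} has a polynomial solution $A$ of charge $0$ and degree $2g-2$, with $A_g$ of codimension $g-1$.
\item Let $Y$ be a pointed polynomial family of charge $0$ and degree $2g$. If $LY=0$ and the degree $2g$ part of $Y_g$ is $\sum_{|s|=2g}C_{g,s}m^s$ for all $g$ and $n$, then $Y=F$.
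\end{enumerate}

These imply the existence part of the theorem, as follows. Let $Y$ be the right-hand side of \eqref{eq:main}. By \eqref{eq:gauge} we have $Y-\Psi=e^{\ad A}(D^\bullet-\Psi)$, and by \eqref{eq:normal} we have $L=e^{\ad A}(L+B)$. Item 1 then gives $LY=[L,Y-\Psi]=0$.

The family $\Psi A$ has degree $2g-1$, so Lemma~\ref{lem:poly} shows that $Y-D^\bullet$ is polynomial of degree $2g-1$. By (P1), the part of $D^\bullet_g$ of degree $2g$ in $m_1,\dots,m_n$ does not depend on $k$. It therefore equals $\sum C_{g,s}m^s$, and item 3 gives $Y=F$.

\subsection{Proof of item 1}

Pushing forward a splitting formula is also the source of the recursions in \cite{BuR2,CSS}. Here we use an extra marking $\star$ of order $-k$, so that $\psi_\star$ drops out of (P4):
\[
(m_0+k)\psi_0D_g(m,-k)=(D\tl D)^{0|\star}_g(m,-k)-(D\tl D)^{\star|0}_g(m,-k).
\]
Apply $\pi_*$, forgetting $\star$. Since $\psi_0=\pi^*\psi_0+\sigma_{0*}1$, property (P2) shows that the left-hand side becomes
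\[
(\Psi B)_g(m)+(m_0+k)D_g(m-ke_0).
\]
On the right-hand side, consider the vertex carrying $\star$. If it stays stable, its class is pushed forward to $B$. Otherwise it is rational with three special points, and it becomes $T$. So the right-hand side becomes $-[T+B,D^\bullet]$. Altogether
\[
LD^\bullet+[B,D^\bullet]+\Psi B=0,
\]
which is item 1.

\subsection{Proof of item 2}

Put $A_0=0$, and suppose that $A$ is constructed in genus less than $g$. Since $A_0=B_0=0$, a bracket of $A$'s and $B$ in genus $g$ only involves classes of genus less than $g$. By \eqref{eq:T}, the genus $g$ part of \eqref{eq:rec} is
\[
\partial A_g(m)=\Big(\frac{\ad A}{1-e^{-\ad A}}B\Big)_g(m)+\frac12\sum_{c+c'=k}cc'\,\gl_*A_{g-1}(m,-c-k,-c'-k),
\]
and its right-hand side is already known.

By Lemma~\ref{lem:poly}, this right-hand side is a polynomial of degree at most $2g-2$. It has codimension $g-1$, because $(g_1-1)+(g_2-1)+p=g-1$ in \eqref{eq:glue}. Lemma~\ref{lem:bij} gives a unique solution $A_g$ of degree at most $2g-2$. Being unique, it is compatible with relabelling the markings.

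\subsection{Proof of item 3}

Write $Y_g=\sum_sY_{g,s}\,m^{\underline s}$ in the variables $m_1,\dots,m_n$. On the hyperplane of $LY$ we have $m_0+k=2gk-\sum_{i\geq1}m_i$. By \eqref{eq:eigen}, the terms of $LY$ without a loop send $m^{\underline s}$ to
\[
\Big(2gk-\sum_{i\geq1}m_i\Big)m^{\underline s}+\Big(\sum_{i\geq1}m_i-k|s|\Big)m^{\underline s}=k(2g-|s|)\,m^{\underline s}.
\]
So $LY=0$ is equivalent to
\begin{equation}\label{eq:Yrec}
(2g-|s|)\,Y_{g,s}=\frac12\sum_{t,t'\geq0}(t+t'+2)\,\beta_{t,t'}\,\gl_*Y_{g-1,(s,t,t')}.
\end{equation}
By induction on $g$, these equations determine $Y$ from the coefficients with $|s|=2g$, which are the $C_{g,s}$.

The family $F$ has the same top coefficients. It also satisfies \eqref{eq:Yrec}. Indeed, in the term of \eqref{eq:F} with $h$ loops we have $2g-|s|=\sum_{j=1}^h(t_j+t_j'+2)$, and singling out one of the $h$ loops produces the right-hand side of \eqref{eq:Yrec}. Hence $Y=F$.

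\subsection{Uniqueness}

Suppose that a polynomial family $A'\neq A$ of charge $0$ and degree $2g-2$ also satisfies \eqref{eq:main}. Let $g\geq1$ be the smallest genus in which they differ, and put $X=A-A'$. The difference of the two identities in genus $g$ is
\[
(\Psi X)_g+[X,D^\bullet]_g=0,
\]
and only the genus $0$ part of $D^\bullet$ enters.

Set $m_0=-k$, which kills the first term, and push forward by forgetting the marking $0$. A rational vertex with more than three special points contributes zero. What remains is $[X,T]_g=-\partial X_g=0$. Lemma~\ref{lem:bij} gives $X_g=0$, a contradiction. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem~\ref{thm:strata}}\label{sec:pf2}

Here $k=1$. The geometric input is that a differential cannot have a simple pole as its only pole. This fact was combined with interpolation in \cite{BRS} to compute one family of integrals.

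Let $\mathfrak n$ be the space of families, pointed or not, that vanish at all holomorphic $m$. If $m$ is holomorphic, so are the orders of the second factor in \eqref{eq:glue}. Hence $\mathfrak n$ is closed under brackets. It is also preserved by $\Psi$.

Put $B'_g(m)=\pi_*[\Hb^1_g(m,-1)]$. Then $B'_0=0$, and $B'\in\mathfrak n$ by the residue theorem. In the star graph formula \eqref{eq:star} for $D_g(m,-1)$, the last marking lies on the central vertex. After forgetting it, that vertex carries $B'$, or $T$ if it becomes unstable. So
\[
L+B=e^{-\ad S}(L+B').
\]
Applying $e^{\ad A}$ gives $e^{\ad Z}(L+B')=L$. By \eqref{eq:normal},
\[
LZ=\frac{\ad Z}{1-e^{-\ad Z}}B'.
\]

Suppose that $Z$ vanishes at holomorphic orders in genus less than $g$. Then the right-hand side vanishes at holomorphic orders in genus $g$. Since the loop term in \eqref{eq:T} is empty for $k=1$, we get $\sum_im_iZ_g(m-e_i)=0$ for all $m\geq0$. In generating form,
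\[
\Big(\sum_iz_i\Big)\sum_{s\geq0}Z_g(s)\prod_i\frac{z_i^{s_i}}{s_i!}=0.
\]
So $Z_g(s)=0$ for all $s\geq0$. By induction, $Z\in\mathfrak n$.

Conversely, the condition $Z\in\mathfrak n$ gives $A_g(s)$ for $s\geq0$ in terms of $S$ and of $A$ in lower genus. A polynomial of degree at most $2g-2$ on $\{|m|=2g-2\}$ is determined by its values at the nonnegative integer points, through \eqref{eq:interp}. So the condition determines $A$.

Now set $Y=e^{\ad S}D^\bullet+\Psi S$. We have $[S,\Psi S]=0$, because neither family has negative orders. By \eqref{eq:gauge} and Theorem~\ref{thm:main},
\begin{equation}\label{eq:Y}
Y-\Psi=e^{\ad S}(D^\bullet-\Psi)=e^{-\ad Z}(F-\Psi).
\end{equation}
If $m$ is holomorphic, then $\sum_{i\geq1}m_i<2g$, so $m^{\underline s}=0$ whenever $|s|=2g$. Thus $F\in\mathfrak n$, and \eqref{eq:Y} gives $Y\in\mathfrak n$. Together with \eqref{eq:starinv}, this shows that $Y=\widehat H$. So \eqref{eq:Y} is equivalent to \eqref{eq:mainstrata}.

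Finally, brackets do not change $m_0$, and $\Psi Z$ vanishes at $m_0=-1$. This gives the last assertion.\qed

\begin{rem}
The statement $Y\in\mathfrak n$ says that
\begin{equation}\label{eq:hol}
(e^{\ad S}D^\bullet)_g(m)=-(m_0+1)\,\psi_0\,[\Hb^1_g(m)]\qquad\text{for holomorphic }m.
\end{equation}
We do not claim this identity as new. Its integral against a power of $\psi_0$ appears in \cite[Section 1.2]{CSS}; see also \cite{HPS} for star graph expressions.
\end{rem}

\section{Proof of Theorem~\ref{thm:hodge}}\label{sec:pf3}

For a pointed family $Y$, write $\langle Y\rangle_{g,d}(m_1,\dots,m_n)=\int Y_g(m)\psi_0^d\gamma$.

\subsection{Integrating a bracket}

We use the dimension count of \cite{BR,BRS}. Under gluing maps, $\gamma$ pulls back to the product of the classes $\gamma$ of the factors. For $h\geq1$, its top degree part in genus $h$ is $(\mu\nu)^{h-1}(\mu+\nu)\lambda_h\lambda_{h-1}$, of degree $2h-1$. A class of codimension $h-1$ on $\Mb_{h,I}$ has dimension $2h-2+|I|$. So it pairs to zero with $\gamma$ unless $|I|=1$.

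For $X=A$ or $X=S$, it follows that
\begin{equation}\label{eq:leaf}
\langle[Y,X]\rangle_{g,d}(m_1,\dots,m_n)=\sum_{h\geq1}x_h\,\langle Y\rangle_{g-h,d}(m_1,\dots,m_n,-2hk),
\end{equation}
where $x_h=k(2h-1)\int X_h(k(2h-2))\,\gamma$. For $X=S$ we have $x_h=w_h$.

We claim that $x_h=k^{2h}w_h$ for $X=A$. Integrate \eqref{eq:rec} against $\gamma$ on $\Mb_{h,1}$. The loop term of $LA$ contributes zero, since it involves $A_{h-1}$ with three markings. The brackets contribute zero too: each factor would need to have a single marking, necessarily of nonnegative order, whereas every edge has an end of negative order. Thus
\[
x_h=\int_{\DR^k_h(k(2h-1),-k)}\gamma=k^{2h}\int_{\DR^1_h(2h-1,-1)}\gamma.
\]
The second equality holds by (P1), because only the top part of $\gamma$ contributes and $\lambda_h$ vanishes outside compact type.

Now apply \eqref{eq:star} to the last integral. The stratum $\Hb^1_h(2h-1,-1)$ is empty. By dimension, the only graph that contributes has a rational central vertex with both markings and one outlying vertex. It gives $w_h$, as in \cite{BRS}. This proves the claim.

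\subsection{The case $m_0=-k$}

Let $y_h=k^{2h}w_h$. Let $\Phi_{g,d}(m_1,\dots,m_n)$ be the term $r=0$ of $\J_{g,d}(m;y)$. It is a polynomial of degree at most $2g$.

By \eqref{eq:F}, the same expression with $y=0$ is $\langle F\rangle_{g,d}$. By \eqref{eq:leaf}, each application of $-\ad A$ inserts the operator $\sum_h\hbar^hy_h\dd_{-2hk}$. So $\Phi_{g,d}=\langle e^{-\ad A}F\rangle_{g,d}$. When $m_0=-k$, Theorem~\ref{thm:main} reads $D^\bullet=e^{-\ad A}F$. Therefore
\begin{equation}\label{eq:base}
\langle D^\bullet\rangle_{g,d}=\Phi_{g,d}\qquad\text{when }m_0=-k.
\end{equation}

\subsection{Arbitrary $m_0$}

We have $\psi_0^{d+1}=\pi^*\psi_0^{d+1}+\sigma_{0*}\psi_0^d$. With (P2) and (P3), this gives
\begin{equation}\label{eq:string}
\langle D^\bullet\rangle_{g,d+1}(m_1,\dots,m_n,b)\equiv\langle D^\bullet\rangle_{g,d}(m_1,\dots,m_n)\pmod{b^2}.
\end{equation}
The same identity for $\psi_0^{d+1}$, together with $C_{g,(s,0)}=\pi^*C_{g,s}$, gives $\dd_0G_{d+1}=G_d$. Hence
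\begin{equation}\label{eq:string2}
\Phi_{g,d+1}(m_1,\dots,m_n,0)=\Phi_{g,d}(m_1,\dots,m_n).
\end{equation}

Fix $g,d,n$ and put $a=k(2g-1)-\sum_{i=1}^nm_i$, so that $a=m_0+k$. Add $r$ markings of orders $b_1,\dots,b_r$. The order at the marking $0$ is now $-k$ exactly when $a=\sum b_j$. So by \eqref{eq:base} there is a polynomial $R_r$, symmetric in the $b_j$, such that
\begin{equation}\label{eq:R}
\big(\Phi_{g,d+r}-\langle D^\bullet\rangle_{g,d+r}\big)(m_1,\dots,m_n,b_1,\dots,b_r)=\Big(a-\sum_jb_j\Big)R_r.
\end{equation}
(If $n=r=0$, then $a$ is a nonzero constant and there is nothing to check.) By \eqref{eq:string} and \eqref{eq:string2}, we have $R_r|_{b_r=0}=R_{r-1}$.

Let $f_r$ and $\rho_r$ be the coefficients of $b_1\cdots b_r$ in $\Phi_{g,d+r}$ and in $R_r$. They vanish for $r>2g$. For $r\geq1$, the coefficient of $b_1\cdots b_r$ in $\langle D^\bullet\rangle_{g,d+r}$ is zero by \eqref{eq:string}. So \eqref{eq:R} gives
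\[
f_0=\langle D^\bullet\rangle_{g,d}+a\rho_0,\qquad f_r=a\rho_r-r\rho_{r-1}\quad(r\geq1).
\]
The sum $\sum_ra^rf_r/r!$ therefore telescopes to $\langle D^\bullet\rangle_{g,d}$. By the definition of $\dd'$, this sum is $\J_{g,d}(m;y)$. This proves (a).

\subsection{Strata}

Part (a) remains true for $g=0$ and $n\leq1$ if the integral is read as zero, since $\dd'$ kills the genus $0$ part of $G_d$. The operator $\ad S$ does not change $m_0$. By \eqref{eq:leaf}, it inserts $-\sum_h\hbar^hw_h\dd_{-2hk}$. Hence, for all $m$,
\[
\langle e^{\ad S}D^\bullet\rangle_{g,d}=\J_{g,d}(m;y)\qquad\text{with }y_h=(k^{2h}-1)w_h.
\]
Now the formula in (b) follows from \eqref{eq:starinv}, and (c) follows from \eqref{eq:hol}.

It remains to check the vanishing stated in (b). In $H\tl S^\bullet$, the marking $0$ lies on the vertex carrying $S$, so this class is zero if $m_0\notin k\Z_{\geq0}$. All markings with orders outside $k\Z_{\geq0}$ lie on the vertex carrying $H$, of genus $g_1$ say. If there are at least three of them, this vertex has at least four special points. Its stratum then has dimension at least $2g_1+1$, and pairs to zero with $\gamma$.\qed

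\end{document}
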